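\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\title{Automorphisms of Partially Commutative Groups: Homological Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheoremstyle{citing}{6pt}{6pt}{\itshape}{0pt}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\out}{\operatorname{out}}
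\newcommand{\cmp}{{\operatorname{comp}}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}

\begin{document}
\maketitle

\section{Introduction}
Partially commutative groups range from free groups to free Abelian groups, and much of the work on their automorphisms is guided by the properties that $\Aut(F_n)$ and $\GL(n,\ZZ)$ have in common. One such property is homological stability: in each degree the homology of these two groups is eventually independent of $n$, and can then be identified.

Let $\G$ be a finite simple graph with vertex set $X$. The \emph{partially commutative group}, or \emph{right-angled Artin group}, $G=G(\G)$ has generating set $X$ and one relation $xy=yx$ for each edge $\{x,y\}$.

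Generators for $\Aut(G)$ were found by Servatius \cite{Servatius} and Laurence \cite{Laurence}. Duncan and Remeslennikov \cite{DR}, taking algebraic groups as their model, decomposed $\Aut(G)$ in terms of the admissible sets and the compressed graph of $\G$. Day and Wade \cite{DW} constructed a subnormal series for $\Out(G)$ and deduced that this group is of type VF, and Bregman, Charney and Vogtmann \cite{BCV} built an outer space for it. Homological stability is due to van der Kallen \cite{vdK}, among others, for $\GL(n,\ZZ)$ and to Hatcher and Vogtmann \cite{Hatcher,HV} for $\Aut(F_n)$. The stable homology was computed by Borel \cite{Borel} (rationally) and by Galatius \cite{Galatius}, respectively. Beyond these two families, Gandini and Wahl \cite{GW} proved stability for $\Aut(G\times H^n)$, where $G$ and $H$ are partially commutative, while Hatcher and Wahl \cite{HW} and Collinet, Djament and Griffin \cite{CDG} proved it for certain free products. In all these results each new vertex is joined either to the whole of the original graph or to none of it.

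In this paper we allow the graph to grow at an arbitrary vertex. Two vertices are \emph{equivalent} if they have the same neighbours, apart from each other. An equivalence class $v$ generates a free or a free Abelian subgroup $G(v)$, and $G$ is the graph product of these subgroups over the \emph{compressed graph} $\G^\cmp$, whose vertices are the classes. Thus the compressed graph plays the part of the type of an algebraic group, and the sizes of the classes that of its rank. It is shown in \cite{DR} that
\begin{equation}\label{eq:DR}
\Aut(G)=\Aut^*(G)\rtimes \Aut^\G_\cmp(G),
\end{equation}
where $\Aut^*(G)$ is generated by inversions, transvections and elementary conjugating automorphisms, and $\Aut^\G_\cmp(G)$ is the finite group of symmetries of the labelled graph $\G^\cmp$. We write $\Out^*(G)$ for the image of $\Aut^*(G)$ in $\Out(G)$.

Fix a class $v$ and let $G_n$ be the group obtained by changing the rank of $G(v)$ to $n$. Our first result is that stability holds for every graph and every class. In the statement, $e$ is the Euler characteristic of the subgroup generated by the outer admissible set of $v$ (see Section \ref{subsec:classes}).

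\begin{varthm}[Theorem \ref{theorem:stab}]
Let $\cA_n$ be $\Aut^*(G_n)$ or $\Out^*(G_n)$, and let $m,n\ge 2i+4$.
\begin{enumerate}[(i)]
\item If $v$ is an Abelian class then $H_i(\cA_m;\ZZ)\cong H_i(\cA_n;\ZZ)$.
\item If $v$ is a free class then $H_i(\cA_m;\FF)\cong H_i(\cA_n;\FF)$, for every field $\FF$ in which $m-e$ and $n-e$ are non-zero.
\end{enumerate}
The same holds for $\Aut(G_n)$ and $\Out(G_n)$, provided that no other class of the same type as $v$ has size $m$ or $n$.
\end{varthm}

In particular every rational Betti number of $\Aut(G_n)$ and of $\Out(G_n)$ is eventually constant. One might expect (ii) to hold with integer coefficients too, but this is false. In Example \ref{ex:parity} the group $H_2(\Out(G_n);\ZZ)$ depends on the parity of $n-e$.

The next problem is to identify the stable homology. We call
\[L(G)=\prod_{v}\Aut(G(v))\le \Aut^*(G),\]
where $v$ runs over all classes, the \emph{Levi subgroup}. It is a product of groups $\Aut(F_n)$ and $\GL(n,\ZZ)$ and does not depend on the edges of $\G^\cmp$. We show that it carries all of the stable homology.

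\begin{varthm}[Theorem \ref{theorem:levi}]
Suppose that every class of $\G$ has at least $2i+4$ vertices. Then each of the maps
\begin{gather*}
L(G)\to \Aut^*(G)\to \Out^*(G),\\
L(G)\rtimes\Aut^\G_\cmp(G)\to \Aut(G)\to \Out(G)
\end{gather*}
induces an isomorphism on $H_i(-;\ZZ)$.
\end{varthm}

This may be compared with Quillen's theorem that groups of block triangular matrices have the stable homology of their block diagonal subgroups \cite{QuillenChar}. It determines the stable rational cohomology ring of $\Aut(G)$ for every compressed graph (Corollary \ref{cor:borel}). It also gives the following generalisation of the theorem of Galatius, which is the case of a graph with no edges.

\begin{varthm}[Corollary \ref{cor:galatius}]
Suppose that every class of $\G$ is free and has at least $2i+4$ vertices. Then the inclusion of the finite group $\Aut(\G)$ in $\Aut(G(\G))$ induces an isomorphism on $H_i(-;\ZZ)$.
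\end{varthm}

A version of Theorem \ref{theorem:levi} holds whenever the large classes form a union of admissible sets (Theorem \ref{theorem:partial}). In the remaining cases we prove stability but do not compute the stable groups.

There are two obstructions to the usual method of proof. The first is that the parts of $\Aut(G)$ which link one class to the others have no explicitly known homology. We use the exact sequences of \cite{DW} only to bound the \emph{size} of this homology, and then use retractions to turn the bound into the statement that it is a polynomial functor. The theorems of Randal-Williams and Wahl \cite{RWW}, Djament and Vespa \cite{DV} and Betley \cite{Betley} then apply. (Szymik \cite{Szymik} treats free nilpotent groups by a similar passage through extensions.) The second obstruction is that, for a free class, there is in general no canonical way to extend an automorphism of $G_n$ to $G_{n+1}$. We therefore prove stability for groups of automorphisms carrying $s\ge1$ framings, show that their Betti numbers are polynomials in $s$, and put $s=0$.

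The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and recalls what we need from \cite{DR} and \cite{DW}. In Section \ref{sec:growth} we bound the homology of relative automorphism groups. In Section \ref{sec:free} we prove twisted stability for automorphism groups of free products with arbitrary factors. Theorem \ref{theorem:stab} is proved in Section \ref{sec:stab} and the stable homology is computed in Section \ref{sec:levi}.

\section{Preliminaries}\label{sec:prelim}
Automorphisms act on the left, and $\gamma_g$ denotes the map $h\mapsto ghg^{-1}$. Homology has integer coefficients unless others are shown. For $Y\subseteq X$ the subgroup $G(Y)$ generated by $Y$ is a \emph{canonical parabolic subgroup}. It is the partially commutative group of the full subgraph on $Y$, and is a retract of $G$. We write $Y^\perp$ for the set of vertices equal or adjacent to every vertex of $Y$. The centraliser of $G(Y)$ is $G(Y^\perp)$ and its normaliser is $G(Y\cup Y^\perp)$ \cite[Proposition 2.1]{DW}.

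We shall use the following standard consequence of the Hochschild--Serre spectral sequence.

\begin{lemma}\label{lem:compare}
Suppose given a map from an extension $1\to N\to H\to Q\to1$ to an extension $1\to N'\to H'\to Q'\to 1$. If
\[H_p(Q;H_q(N))\to H_p(Q';H_q(N'))\]
is bijective for $p+q\le i$, and surjective for $p+q=i+1$ with $p\ge1$, then $H_j(H)\to H_j(H')$ is bijective for $j\le i$. In particular this holds if $Q=Q'$ and $H_q(N)\to H_q(N')$ is bijective for $q\le i$.
\end{lemma}

\subsection{Classes and admissible sets}\label{subsec:classes}
The \emph{admissible set} of $x\in X$ is $\ad(x)=\{y\in X: x^\perp\bs x\subseteq y^\perp\}$. We write $x\le y$ if $y\in\ad(x)$. This is a preorder, whose equivalence classes are the classes of the introduction. A class with at least two vertices is either \emph{free}, that is it spans no edge, or \emph{Abelian}, that is it spans a complete graph. The vertices of $\G^\cmp$ are labelled by the types and sizes of the classes. An automorphism of $G(v)$ is regarded as an automorphism of $G$ fixing $X\bs v$.

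Let $v$ be a class with at least two vertices. (A class with one vertex may first be doubled, in either of the two ways.) Let $\Lambda$ be the set of vertices outside $v$ that are adjacent to $v$. The \emph{outer admissible set} of $v$ is $\out(v)=\ad(v)\bs(\Lambda\cup v)$, and we put
\[e=\chi(G(\out(v))),\]
the trivial group having Euler characteristic $1$. For $n\ge2$ let $\G_n$ be the graph in which $v$ is replaced by a class $\{x_1,\ldots,x_n\}$ of the same type, again called $v$, and let $G_n=G(\G_n)$. The preorder of $\G_{n+1}$ restricts to that of $\G_n$.

By a \emph{standard generator} with \emph{multiplier} $y\in X$ we mean one of the following automorphisms, each of which fixes the vertices not mentioned.
\begin{itemize}
\item The \emph{inversion} $y\mapsto y^{-1}$.
\item A \emph{transvection} $x\mapsto xy$, where $x\le y$ and $x\neq y$.
\item An \emph{extended elementary conjugating automorphism} $\alpha_{C,y}$, which sends $x$ to $yxy^{-1}$ for all $x\in C$, where $C$ is a union of components of $\G\bs y^\perp$.
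\end{itemize}
These generate $\Aut^*(G)$. By \cite[Theorem 4.4]{DR} the decomposition \eqref{eq:DR} holds, and every element of $\Aut^*(G)$ maps each $G(\ad(x))$ to a conjugate of itself.

\begin{lemma}\label{lem:crit}
An automorphism of $G$ lies in $\Aut^*(G)$ if and only if the map it induces on $H_1(G)$ sends each $x\in X$ into the span of $\ad(x)$.
\end{lemma}
\begin{proof}
The automorphisms with this property form a subgroup containing $\Aut^*(G)$. If $\beta\in\Aut^\G_\cmp(G)$ has the property then $x\le\beta(x)$ for all $x$. As $\beta$ has finite order it fixes every class, so $\beta=1$. Now apply \eqref{eq:DR}.
\end{proof}

\subsection{Relative automorphism groups}
An outer automorphism \emph{preserves} $Y\subseteq X$ if it has a representative mapping $G(Y)$ onto itself. It \emph{acts trivially} on $Y$ if it has a representative fixing $G(Y)$ pointwise.

\begin{lemma}[{\cite[Lemma 2.2]{DW}}]\label{lem:gens}
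Let $Y\subseteq X$.
\begin{enumerate}[(i)]
\item An inversion or transvection acts trivially on $Y$ if and only if the vertex it moves is not in $Y$. The automorphism $\alpha_{C,y}$ acts trivially on $Y$ if and only if $C\cap Y=\emptyset$ or $Y\bs y^\perp\subseteq C$.
\item A standard generator preserves $Y$ if and only if it acts trivially on $Y$ or its multiplier lies in $Y$.
\end{enumerate}
\end{lemma}

A \emph{relative group} of $\G$ is the subgroup of all elements of $\Out^*(G)$ which preserve each member of one given family of subsets of $X$ and act trivially on each member of another.

\begin{theorem}[{Day and Wade \cite[Theorems D and E, and Section 5]{DW}}]\label{theorem:DW}
Let $O$ be a relative group of $\G$.
\begin{enumerate}[(i)]
\item $O$ is of type VF and is generated by the standard generators it contains.
\item If $O$ preserves $Y$ then the restriction map $O\to\Out(G(Y))$ has as its image a relative group of the full subgraph on $Y$, and as its kernel a relative group of $\G$.
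\item If $O$ acts trivially on every proper subset of $X$ that it preserves then one of the following holds.
\begin{enumerate}[(a)]
\item $O$ is free Abelian.
\item There is a decomposition $G=G(Y_1)*\cdots*G(Y_k)*F_m$, where $F_m$ is generated by isolated vertices, and $O$ is the Fouxe-Rabinovitch group of all outer automorphisms acting trivially on each $Y_j$.
\item The centre $Z(G)$ is proper and non-trivial, and the image of $O$ in $\Out(G/Z(G))$ is a relative group.
\item $G$ is Abelian and $O$ has a free Abelian normal subgroup, consisting of unipotent matrices, with quotient $\GL(m,\ZZ)$. Here $m$ is the number of vertices lying in no proper subset preserved by $O$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Growth of homology in relative groups}\label{sec:growth}
Fix a field $\FF$. For a group $H$ define
\[b_q(H)=\sup_V\frac{\dim H_q(H;V)}{\dim V},\]
where $V$ runs over the non-zero finite dimensional $\FF H$-modules. These numbers are finite if $H$ is of type $\mathrm{FP}_\infty$. If $H$ is partially commutative on $t$ vertices then $b_q(H)\le t^q$, as one sees by counting the cells of the Salvetti complex. If $N$ is normal in $H$ then the Hochschild--Serre spectral sequence gives
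\begin{equation}\label{eq:ext}
b_q(H)\le\sum_{p=0}^q b_p(H/N)\,b_{q-p}(N).
\end{equation}
Similarly, if $H$ acts on a contractible poset then
\begin{equation}\label{eq:act}
b_q(H)\le\sum_\sigma b_{q-\dim\sigma}(H_\sigma),
\end{equation}
where $\sigma$ runs over representatives of the orbits of simplices and $H_\sigma$ is the stabiliser.

\begin{prop}\label{prop:growth}
There are constants $c(r,q)$ with the following property. Let $W$ be a set of $n\ge0$ equivalent vertices of a graph $\G$, with $|X\bs W|\le r$. Let $O$ be a relative group of $\G$ which acts trivially on $W$ and is normalised by the permutations of $W$. Then $b_q(O)\le c(r,q)(n+1)^q$.
\end{prop}
\begin{proof}
By \eqref{eq:ext}, bounds of this form are preserved under extensions. We use induction on $r$. If $W=X$ then $O$ is trivial. For each $r$ there are only finitely many relative groups of graphs with at most $r+1$ vertices, all of type VF, so these satisfy such a bound. We may therefore assume that $n\ge2$ and $W\neq X$.

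Call $Y\subseteq X$ \emph{whole} if $W\subseteq Y$ or $W\cap Y=\emptyset$. Suppose that $O$ preserves a proper whole set $Y$ and does not act trivially on it. By Theorem \ref{theorem:DW} the image of $O$ in $\Out(G(Y))$ either satisfies the hypotheses with a smaller value of $r$, or is a relative group of a graph with at most $r$ vertices. The kernel satisfies the hypotheses on $\G$, and acts trivially on $Y$. There are at most $2^{r+1}$ whole sets. Hence, after replacing $O$ by such a kernel a bounded number of times, we may assume that $O$ acts trivially on every proper whole set that it preserves.

Next suppose that $O$ preserves a set $Y$ which is not whole, and does not act trivially on it. Choose $x_1\in Y\cap W$ and let $Y_1=(Y\bs W)\cup\{x_1\}$. We claim that each standard generator in $O$ preserves $Y_1$ and $Y\cup W$, and acts trivially on both or on neither. We check this using Lemma \ref{lem:gens}.
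\begin{itemize}
\item An inversion or transvection in $O$ moves a vertex $u\notin W$. If $u\in Y$ then the multiplier lies in $Y$. It is not in $W$, since otherwise, by symmetry, all of $W$ would lie in $Y$. The claim follows in this case.
\item If $\alpha_{C,y}\in O$ then $W\bs y^\perp$ is contained in $C$ or is disjoint from it. If $y\notin W$, the conditions of Lemma \ref{lem:gens} are therefore the same for $Y_1$, $Y$ and $Y\cup W$.
\item If $\alpha_{C,y}\in O$ and $y\in W$ then some permutation of $W$ carries $Y$ to a set $Y'$ with $y\notin Y'$. As $O$ preserves $Y'$, this generator acts trivially on $Y'$. Since $Y'$ meets $W\bs y$, it acts trivially on $Y'\cup W=Y\cup W$.
\end{itemize}
This proves the claim. Thus $O$ preserves the whole set $Y\cup W$ and acts non-trivially on it, so $Y\cup W=X$. The kernel of restriction to $Y_1$ is now a relative group all of whose standard generators are trivial. Hence $O$ is isomorphic to a relative group of a graph with at most $r+1$ vertices, and the bound holds.

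There remain the four cases of Theorem \ref{theorem:DW}(iii). In case (a) the rank of $O$ is at most the number of standard generators in $O$, which is at most $r+(r+2^{r+1})(r+n)$. In case (c) the kernel of $O\to\Out(G/Z(G))$ embeds in the group of homomorphisms $G\to Z(G)$ vanishing on $W$, so it is free Abelian of rank at most $r(r+n)$. The image either satisfies the hypotheses with smaller $r$ or, if $Z(G)=G(W)$, is a relative group of a graph with at most $r$ vertices. In case (d) we have $m\le r$, and the unipotent subgroup fixes $W$, so again has rank at most $r(r+n)$. In these three cases the bound follows.

In case (b) regard $G$ as a free product of $k+m$ factors. If $k+m\ge3$ then $W$ lies in one factor. Indeed, if $W$ met two factors, then conjugating one of them by a vertex of a third would give an element of $O$ acting non-trivially on $W$. Hence $k+m\le r+2$. The group $O$ acts on the contractible spine of the outer space of the free product \cite{CV,GL}. The stabiliser of a simplex has a normal subgroup of finite index isomorphic to
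\[\prod_{j=1}^k G(Y_j)^{d_j}/Z(G(Y_j)),\]
where the centre is embedded diagonally \cite[Section 5]{GL}. The number of orbits of simplices, the index and the integers $d_j\ge1$ are all bounded in terms of $k+m$. The $j$th factor has the normal subgroup $G(Y_j)^{d_j-1}$ with quotient $G(Y_j)/Z(G(Y_j))$, and both are partially commutative on at most $d_j(r+n)$ vertices. The bound now follows from \eqref{eq:ext} and \eqref{eq:act}.
\end{proof}

The next lemma converts such bounds into structure. The counting argument is the one familiar for FI$\sharp$-modules \cite{CEF}. Let $\cC$ be the category of finitely generated free groups, or that of finitely generated free Abelian groups, and let $P_n\in\cC$ have rank $n$. A functor $E$ from $\cC$ to Abelian groups is \emph{polynomial of degree at most $q$} if its Eilenberg--Mac Lane cross-effect $\operatorname{cr}_{q+1}E$ vanishes. It is \emph{reduced} if $E(1)=0$.

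\begin{lemma}\label{lem:poly}
Suppose that $E$ takes finitely generated values and that, for each prime $\ell$, we have $\dim E(P_n)\otimes\FF_\ell=O(n^q)$. Then $E$ is polynomial of degree at most $q$.
\end{lemma}
\begin{proof}
The value of $E$ on the coproduct of $j$ copies of $P$ has $\binom{j}{q+1}$ copies of $\operatorname{cr}_{q+1}E(P,\ldots,P)$ as a direct summand. Letting $j$ tend to infinity, we see that this finitely generated group vanishes modulo every prime, so is zero. Any $q+1$ objects of $\cC$ are retracts of a single object $P$, so $\operatorname{cr}_{q+1}E=0$.
\end{proof}

\section{Twisted stability for free products}\label{sec:free}
In this section $Z$ is a finitely generated free Abelian group, and we consider two cases.
\begin{itemize}
\item In the \emph{free case}, $B_1,\ldots,B_k$ are non-trivial finitely generated groups, with $k\ge0$, and
\[M_n=B_1*\cdots*B_k*\la x_1\ra*\cdots*\la x_n\ra,\qquad A_n=Z\times M_n.\]
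\item In the \emph{Abelian case}, $k=0$ and $A_n=Z\times\la x_1\ra\times\cdots\times\la x_n\ra$.
\end{itemize}
Let $Q_n$ be the group of automorphisms of $A_n$ which fix $Z$ pointwise and agree on each $B_j$ with an inner automorphism of $A_n$.

\begin{defn}\label{defn:coeff}
A \emph{coefficient system} $E$ is a sequence of $Q_n$-modules $E_n$, for $n\ge2$, with equivariant maps $E_n\to E_{n+1}$, satisfying the following condition. The image of $E_n$ in $E_{n+m}$ is fixed by every element of $Q_{n+m}$ that fixes $A_n$ pointwise and maps $Z\times\la x_{n+1},\ldots,x_{n+m}\ra$ to itself.

Adjoining one further letter $x_0$ gives a coefficient system $\Sigma E$, with $(\Sigma E)_n\cong E_{n+1}$, and a map $E\to\Sigma E$, whose cokernel is denoted $\Delta E$. The zero system has \emph{degree} $-1$, and $E$ has \emph{degree at most} $q$ if $E\to\Sigma E$ is injective and $\Delta E$ has degree at most $q-1$.
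\end{defn}

These are the definitions of \cite[Section 4]{RWW}, specialised to the groups $Q_n$.

\begin{theorem}\label{theorem:twisted}
Let $E$ be a coefficient system of degree at most $q$ and let $n\ge3$. Then $H_p(Q_n;E_n)\to H_p(Q_{n+1};E_{n+1})$ is surjective for $n\ge2(p+q)+2$ and bijective for $n\ge2(p+q)+4$.
\end{theorem}

When $Z=1$ and $k=0$, and for certain $3$-manifold groups $B_j$, results of this kind are in \cite{RWW}. We follow the proof of Hatcher and Wahl \cite{HW}, with trees in place of sphere systems.

\subsection{Pointed splittings}
Let $M=M_n$. An \emph{$s$-pointed splitting} of $M$ is a simplicial $M$-tree $T$, without inversions, together with vertices $\xi_1,\ldots,\xi_s$, such that
\begin{enumerate}[(i)]
\item edge stabilisers are trivial, $T/M$ is finite and each $B_j$ fixes a vertex; and
\item at each vertex of $T/M$ with trivial group, the valency plus the number of indices $l$ with $\xi_l$ over that vertex is at least $3$.
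\end{enumerate}
Splittings are taken up to equivariant isomorphism respecting the $\xi_l$. They are ordered by writing $T'\le T$ if $T'$ is obtained from $T$ by collapsing orbits of edges. Let $\cO^s(M)$ be the poset of those splittings whose non-trivial vertex stabilisers are exactly the conjugates of the $B_j$. Thus $\cO^0(M)$ is the spine of outer space, which is contractible \cite{CV,GL}.

Let $\hat M=M*J_1*\cdots*J_s$, where the $J_l$ are cyclic of order $3$ and are added to the list of the $B_j$. From an $s$-pointed splitting $T$ we obtain an unpointed splitting $\hat T$ of $\hat M$ by joining each $\xi_l$ by an edge to a new vertex with stabiliser $J_l$. The tree $\hat T$ is minimal and has no redundant vertices, so distinct sets of edge orbits of $\hat T$, and hence of $T$, give distinct collapses.

\begin{lemma}\label{lem:spine}
If $s\ge3$, or if $s\ge1$ and $M\ne1$, then $\cO^s(M)$ is contractible.
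\end{lemma}
\begin{proof}
Given a tree in $\cO^0(\hat M)$, call an edge of its quotient graph \emph{terminal} if it is the only edge at the vertex of some $J_l$ and is not a loop. Factor the tree by the normal closure of the $J_l$, let $\xi_l$ be the image of the vertex fixed by $J_l$, and collapse the terminal edges. The result lies in $\cO^s(M)$. Under a collapse a terminal edge either disappears or stays terminal, so this construction preserves order. It is left inverse to $T\mapsto\hat T$. Hence $\cO^s(M)$ is a retract of the contractible poset $\cO^0(\hat M)$.
\end{proof}

From now on let $s\ge1$. A \emph{rose} is an $s$-pointed splitting with one orbit of vertices and at least one edge. A rose with $p+1$ orbits of edges is given by a decomposition
\begin{equation}\label{eq:rose}
M=D*\la y_0\ra*\cdots*\la y_p\ra,
\end{equation}
where $D$ is the stabiliser of $\xi_1$, together with the cosets $g_lD$ for which $\xi_l=g_l\xi_1$. Each $B_j$ is conjugate into $D$. By the Kurosh subgroup theorem $D$ is the free product of one conjugate of each $B_j$ and a free group of rank $n-p-1$.

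Let $D_j$ be the subgroup generated by $D$ and the $y_l$ with $l\ne j$. Then $D=\bigcap_j D_j$ and $D*\la y_j\ra=\bigcap_{l\neq j}D_l$. Moreover, by the normal form theorem,
\begin{equation}\label{eq:double}
D*\la y\ra=D*\la y'\ra\quad\text{if and only if}\quad y'\in Dy^{\pm1}D.
\end{equation}
It follows that a rose is determined by its $p+1$ one-edge collapses. The roses are therefore the simplices of a simplicial complex $\cR^s(M)$.

As in \cite{HW}, a complex is \emph{weakly Cohen--Macaulay of dimension $d$} if it is $(d-1)$-connected and the link of each $p$-simplex is $(d-p-2)$-connected.

\begin{prop}\label{prop:roses}
$\cR^s(M_n)$ is weakly Cohen--Macaulay of dimension $n-1$.
\end{prop}
\begin{proof}
Let $\sigma$ be the rose \eqref{eq:rose} and suppose that $\sigma\le T$. The subtree of $T$ which is collapsed to the vertex $\xi_1$ of $\sigma$ is a $D$-tree. Mark on it the $s$ vertices $g_l^{-1}\xi_l$, and the initial vertices of the $2p+2$ edges which in $\sigma$ lead from $\xi_1$ to $y_j^{\pm1}\xi_1$. This gives an $(s+2p+2)$-pointed splitting of $D$, from which $T$ is recovered by gluing these edges back, and every such splitting of $D$ arises in this way. Hence the link of $\sigma$ is isomorphic to $\cR^{s+2p+2}(D)$, and
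\begin{equation}\label{eq:fibre}
\{T\in\cO^s(M):\sigma\le T\}\cong\cO^{s+2p+2}(D).
\end{equation}
It therefore suffices to prove that $\cR^s(M_n)$ is $(n-2)$-connected, for all $s\ge1$ and $n\ge1$.

Consider the poset of pairs $(\sigma,T)$, where $\sigma$ is a rose, $T\in\cO^s(M)$ and $\sigma\le T$. A pair increases when $\sigma$ decreases and $T$ increases. Each Quillen fibre of either projection deformation retracts to the corresponding ordinary fibre. The fibre over $\sigma$ is contractible, by \eqref{eq:fibre} and Lemma \ref{lem:spine}. The fibre over $T$ consists of the non-empty sets of edges of $T/M$ whose removal leaves this graph connected. The graph has first Betti number $n$, so these are the independent sets of a matroid of rank $n$, and they form an $(n-2)$-connected complex \cite{Bjorner}. As $\cO^s(M)$ is contractible, the result follows from Quillen's fibre lemmas \cite[Propositions 1.6 and 7.6]{Quillen}.
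\end{proof}

\subsection{Proof of Theorem \ref{theorem:twisted}}
In the free case, form a groupoid whose objects are the pairs $(a,m)$ of non-negative integers. The automorphisms of $(a,m)$ are those automorphisms of
\[Z\times\big((B_1*\cdots*B_k)^{*a}*F_m\big)\]
which fix $Z$ pointwise and map each copy of $B_j$, by the canonical identification followed by a conjugation, onto a conjugate of a copy of $B_j$. In the Abelian case use $Z\times\ZZ^m$ instead. Amalgamation over $Z$, in groups or in Abelian groups, makes this a symmetric monoidal groupoid. It has cancellation and no zero divisors, and its stabilisation maps are injective. The automorphism group of $(1,n)$ is $Q_n$.

We apply \cite[Theorem A and Theorem 4.20]{RWW}, with starting object $(1,2)$ and stabilising object $(0,1)$. This gives precisely the ranges of Theorem \ref{theorem:twisted}, provided that for all $n\ge3$ the semi-simplicial set of destabilisations is $(n-4)/2$-connected. The set of $p$-simplices of the latter is $Q_n/Q_{n-p-1}$, for $0\le p\le n-3$.

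In the free case, $Q_n/Q_{n-p-1}$ is the set of tuples $(D;y_0,\ldots,y_p)$ in which $D\le M_n$ contains a conjugate of each $B_j$, and the images in $M_n$ of the elements $y_j\in A_n$ satisfy \eqref{eq:rose}. Such a tuple is determined by its vertices $(D_j;y_j)$. So, forgetting the order and allowing all $p\le n-1$, we obtain a simplicial complex $\cD_n$, in which the link of a $p$-simplex is isomorphic to $\cD_{n-p-1}$.

The natural map $\cD_n\to\cR^1(M_n)$ is surjective, and is injective on each simplex. By \eqref{eq:double}, the simplices with the same image as $(D;y_0,\ldots,y_p)$ are obtained by replacing each $y_j$, independently, by an element of $ZDy_j^{\pm1}D$. That is, $\cD_n$ is a \emph{join complex} over $\cR^1(M_n)$ in the sense of \cite{HW}. By \cite[Theorem 3.6]{HW}, a join complex over a weakly Cohen--Macaulay complex of dimension $d$ is $(d/2-1)$-connected, provided that the image of the link of each $p$-simplex is weakly Cohen--Macaulay of dimension $d-p-2$. Here $d=n-1$ and the image of the link is a copy of $\cR^1(D)$. So Proposition \ref{prop:roses} shows that $\cD_n$ is $(n-3)/2$-connected.

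In the Abelian case define $\cD_n$ in the same way, using direct sums. It is a complete join complex over the complex of split unimodular sequences in $\ZZ^n$. So it too is $(n-3)/2$-connected, by Charney's theorem (see \cite{Charney} and \cite[Section 5.3]{RWW}) and \cite[Proposition 3.5]{HW}.

In both cases it follows from \cite[Theorem 2.10]{RWW} that the semi-simplicial set of ordered simplices of $\cD_n$ is $(n-3)/2$-connected. Its $(n-3)$-skeleton is the set of destabilisations, which is therefore $(n-4)/2$-connected, as required. \qed

\section{Stability for an arbitrary class}\label{sec:stab}
We use the notation of Section \ref{subsec:classes}. In $G=G_n$, where $n\ge2$, define
\[
S=\begin{cases}G(\Lambda)&\text{if $v$ is free},\\ G(\Lambda\cup v)&\text{if $v$ is Abelian},\end{cases}
\qquad A=G(\ad(v)),\qquad Z=G(\ad(v)\cap\Lambda).
\]
Then $G_{n+1}=G_n*_S(S\times\la x_{n+1}\ra)$. From the description of centralisers and normalisers,
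\begin{equation}\label{eq:cent}
C_G(S)=A,\qquad C_G(A)=C_G(G(v))=S,\qquad N_G(S)=SA.
\end{equation}
Let $C_1,\ldots,C_k$ be those components of $\G_n\bs(\Lambda\cup v)$ that meet $\ad(v)$, and let $B_j=G(C_j\cap\ad(v))$. If $v$ is Abelian then $\ad(v)$ spans a complete graph and $k=0$. In both cases $A$ is the group $A_n$ of Section \ref{sec:free}. The quotient $N_G(S)/S$ is trivial if $v$ is Abelian. If $v$ is free it is $M_n=G(\out(v))*F_n$, and
\begin{equation}\label{eq:euler}
\chi(M_n)=e-n.
\end{equation}

\begin{lemma}\label{lem:inv}
Every element of $\Aut^*(G_n)$ maps each of $S$, $A$, $Z$ and $Z\times B_j$ to a conjugate of itself.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gens}, a set $Y$ is preserved by $\Out^*(G_n)$ if and only if it satisfies two conditions: that $u\in Y$ and $u\le w$ imply $w\in Y$; and that, for $y\notin Y$, the set $Y\bs y^\perp$ lies in one component of $\G_n\bs y^\perp$. These conditions pass to intersections, and hold for $\ad(v)$.

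Let $Y$ be the vertex set of $S$. If $u\in Y$ and $u\le w$ then $w$ is equal or adjacent to every vertex of $v\bs u$, and since $n\ge2$ this forces $w\in Y$. If $y\notin Y$ then either $y\in v$ and $Y\subseteq y^\perp$, or $x_1\notin y^\perp$ and $x_1$ is equal or adjacent to every vertex of $Y$. So $Y$ is preserved. If $v$ is Abelian then the vertex set $\ad(v)\bs v$ of $Z$ satisfies the first condition and spans a complete graph, so is preserved.

Let $v$ be free. Then $Z=S\cap A$, and it remains to show that $C_j\cup\Lambda$ is preserved. The set $C_j$ has more than one vertex, as otherwise its vertex would belong to $v$. So each $u\in C_j$ has a neighbour $u'\in C_j$, and $u\le w$ implies that $w\in (u')^\perp\subseteq C_j\cup\Lambda$. If $y\notin C_j\cup\Lambda$ then $C_j$ misses $y^\perp$. As $C_j$ is connected and has a vertex adjacent to all of $\Lambda$, the second condition holds too.
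\end{proof}

\subsection{Framed automorphisms}
\begin{defn}\label{defn:framed}
A \emph{framing} of $\phi\in\Aut^*(G_n)$ is a coset $gS$ such that $\phi(S)=gSg^{-1}$. The tuples $(\phi;g_1S,\ldots,g_sS)$, consisting of an element of $\Aut^*(G_n)$ and $s$ framings, form a group under the product
\[(\phi;g_lS)(\psi;h_lS)=(\phi\psi;\phi(h_l)g_lS).\]
If $\cA_n=\Aut^*(G_n)$ we denote this group by $\cA^s_n$. If $\cA_n=\Out^*(G_n)$ then $\cA_n^s$ denotes its quotient by the normal subgroup of all tuples $(\gamma_g;gS,\ldots,gS)$.
\end{defn}

Since $Z(G_n)\le S$, in both cases there is an exact sequence
\begin{equation}\label{eq:framed}
1\to N_G(S)/S\to\cA^1_n\to\cA_n\to1,
\end{equation}
and $\cA_n^s$ is the fibre product of $s$ copies of $\cA^1_n$ over $\cA_n=\cA_n^0$.

Let $s\ge1$. A framed automorphism extends to $G_{n+1}$ by the rule $x_{n+1}\mapsto g_1x_{n+1}g_1^{-1}$. By Lemma \ref{lem:crit} this defines a \emph{stabilisation} homomorphism $\cA^s_n\to\cA^s_{n+1}$. Also, by \eqref{eq:cent}, the formula $a\mapsto g_1^{-1}\phi(a)g_1$ defines a homomorphism $\cA^s_n\to\Aut(A)$. Let $K_n$ be its kernel and let $\cN_n$ be the preimage of $Q_n$.

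\begin{lemma}\label{lem:layers}
$\cN_n/K_n\cong Q_n$. Moreover $\cN_n$ is normal in $\cA_n^s$, and stabilisation induces an isomorphism $\cA_n^s/\cN_n\to\cA^s_{n+1}/\cN_{n+1}$.
\end{lemma}
\begin{proof}
By the theorem of Fouxe-Rabinovitch (see \cite{Gilbert}), $Q_n$ is generated by
\begin{itemize}
\item the group $\Aut(G(v))$;
\item the maps $x\mapsto xy$, with $x\in v$ and $y\in\ad(v)\bs v$; and
\item the maps which conjugate one factor $B_j$ by a vertex $y\in\ad(v)\bs\Lambda$.
\end{itemize}
Those of the first two kinds extend to $G_n$ by the identity. For the third kind we have $\Lambda\subseteq y^\perp$, so $C=C_j\bs y^\perp$ is a union of components of $\G_n\bs y^\perp$ and $\alpha_{C,y}$ is an extension. All these extensions have the framing $S$. So $\cN_n$ maps onto $Q_n$.

By Lemma \ref{lem:inv} there is a restriction homomorphism
\[\cA_n^s\to\Out^*(G_n)\to\Aut(Z)\times\prod_{j}\Out(Z\times B_j),\]
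which commutes with stabilisation. As $A$ is a retract of $G_n$, its kernel is $\cN_n$. Its image is generated by the images of the standard generators. Those with multiplier in $v$ have trivial image, by Lemma \ref{lem:gens}(ii). The image of any other depends only on its effect on $X\bs v$, and the list of these effects is the same for all $n\ge2$. So the image does not depend on $n$.
\end{proof}

\begin{lemma}\label{lem:degree}
The groups $E_n=H_q(K_n)$ form a coefficient system of degree at most $q$.
\end{lemma}
\begin{proof}
The group $Q_n=\cN_n/K_n$ acts on $E_n$, and stabilisation gives equivariant maps $E_n\to E_{n+1}$. Let $\theta\in Q_{n+m}$ be as in Definition \ref{defn:coeff}. It extends to an automorphism of $G_{n+m}$ fixing $G_n$, to which we give the framings $S$. An element of the image of $K_n$ maps $G_n$ to itself, has framings $g_lS$ with $g_l\in G_n$, and acts on $A_{n+m}$ as $\gamma_{g_1}$. It therefore commutes with $\theta$. Hence $E$ is a coefficient system.

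Now adjoin a letter $x_0$ to $v$. Each element of the resulting group $K_{n+1}$ sends $x_0$ to a conjugate of itself. So, by Lemma \ref{lem:crit}, setting $x_0=1$ defines a retraction $K_{n+1}\to K_n$. This retraction is equivariant for $\cN_n$. It commutes with stabilisation by any other letter and with the retraction defined by any other letter. Consequently $E\to\Sigma E$ is split injective and, by induction, so is $\Delta^lE\to\Sigma\Delta^lE$, for all $l$. Therefore
\begin{equation}\label{eq:binom}
E_{n+j}\cong\bigoplus_{l=0}^j\big((\Delta^lE)_n\big)^{\binom jl}.
\end{equation}

Finally we estimate the size of $E_n$. Forgetting the last $s-1$ framings has kernel $(N_G(S)/S)^{s-1}$. By \eqref{eq:cent}, an automorphism which agrees with $\gamma_g$ on $A$ has $gS$ as a framing, and determines this coset. So $K_n$ is an iterated extension of the following groups: $(N_G(S)/S)^{s-1}$; the group $\Inn(G_n)$, if $\cA_n=\Aut^*(G_n)$; and the relative group of all elements of $\Out^*(G_n)$ acting trivially on $\ad(v)$. Hence $E_n$ is finitely generated. By Proposition \ref{prop:growth} and \eqref{eq:ext}, $\dim E_n\otimes\FF_\ell=O(n^q)$ for each prime $\ell$. Comparing this with \eqref{eq:binom}, as in Lemma \ref{lem:poly}, gives $\Delta^{q+1}E=0$.
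\end{proof}

\begin{prop}\label{prop:framed}
If $s\ge1$ and $n\ge2i+4$ then $H_i(\cA^s_n)\to H_i(\cA^s_{n+1})$ is an isomorphism.
\end{prop}
\begin{proof}
By Lemma \ref{lem:degree} and Theorem \ref{theorem:twisted}, the map
\[H_p(Q_n;H_q(K_n))\to H_p(Q_{n+1};H_q(K_{n+1}))\]
is bijective for $p+q\le i$ and surjective for $p+q=i+1$. By Lemma \ref{lem:compare}, $H_j(\cN_n)\to H_j(\cN_{n+1})$ is bijective for $j\le i$. The result follows from Lemma \ref{lem:layers} and a second application of Lemma \ref{lem:compare}.
\end{proof}

\subsection{Removing the framings}
\begin{lemma}\label{lem:interp}
Let $1\to M\to\Pi^1\to\Pi\to1$ be an exact sequence, in which $\Pi$ is of type $\mathrm{FP}_\infty$ and $M$ has a finite classifying space. Let $\Pi^s$ be the fibre product of $s$ copies of $\Pi^1$ over $\Pi=\Pi^0$. If $\chi(M)\neq0$ in the field $\FF$ then $\dim H_i(\Pi^s;\FF)$ is given, for all $s\ge0$, by a polynomial in $s$ of degree at most $i$.
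\end{lemma}
\begin{proof}
Let $R$ be the complex of $M$-coinvariants of a free resolution of $\FF$ over $\FF\Pi^1$. It is a complex of $\FF\Pi$-modules with homology $H_*(M;\FF)$, and $H_*(\Pi^s;\FF)=H_*(\Pi;R^{\otimes s})$. As its total homology is finite dimensional, $R$ is dualisable in the derived category of $\FF\Pi$-modules, with the tensor product over $\FF$. The trace of the diagonal $R\to R\otimes R$ is the Becker--Gottlieb transfer $\FF\to R$. Its composite with the augmentation $R\to\FF$ is multiplication by $\chi(M)$ \cite{BG,DP}. Hence $R\simeq\FF\oplus\tilde R$, where $\tilde R$ has homology in positive degrees only. The homology of $\tilde R^{\otimes j}$ vanishes below degree $j$, so
\[\dim H_i(\Pi^s;\FF)=\sum_{j=0}^i\binom sj\dim H_i(\Pi;\tilde R^{\otimes j}).\qedhere\]
\end{proof}

\begin{theorem}\label{theorem:stab}
Let $\cA_n$ be $\Aut^*(G_n)$ or $\Out^*(G_n)$, and let $m,n\ge 2i+4$.
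\begin{enumerate}[(i)]
\item If $v$ is an Abelian class then $H_i(\cA_m;\ZZ)\cong H_i(\cA_n;\ZZ)$.
\item If $v$ is a free class then $H_i(\cA_m;\FF)\cong H_i(\cA_n;\FF)$, for every field $\FF$ in which $m-e$ and $n-e$ are non-zero.
\end{enumerate}
The same holds for $\Aut(G_n)$ and $\Out(G_n)$, provided that no other class of the same type as $v$ has size $m$ or $n$.
\end{theorem}
\begin{proof}
If $v$ is Abelian then $\cA_n^1=\cA_n$, so (i) is Proposition \ref{prop:framed}.

Let $v$ be free. By \eqref{eq:euler}, \eqref{eq:framed} and Lemma \ref{lem:interp}, both $\dim H_i(\cA^s_m;\FF)$ and $\dim H_i(\cA^s_n;\FF)$ are polynomials in $s\ge0$. By Proposition \ref{prop:framed} and the universal coefficient theorem they agree for all $s\ge1$. Hence they agree for $s=0$, which proves (ii).

Let $\Phi$ be the stabiliser of $v$ in $\Aut^{\G_n}_\cmp(G_n)$. This finite group does not depend on $n$. It maps $S$ to itself, so it acts on the groups $\cA_n^s$, compatibly with stabilisation. By Lemma \ref{lem:compare}, Proposition \ref{prop:framed} holds for $\cA_n^s\rtimes\Phi$, and the argument above then applies to $\cA_n\rtimes\Phi$. By \eqref{eq:DR} this is all of $\Aut(G_n)$, or of $\Out(G_n)$, when no other class has the same label as $v$.
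\end{proof}

The condition on the field in (ii) cannot be omitted.

\begin{exam}\label{ex:parity}
Let $\G_n$ be a star with $n$ leaves and let $v$ be the class of leaves, so $G_n=F_n\times\ZZ$ and $e=1$. Then $\Out(G_n)=V\rtimes\Pi$, where $V=\Hom(F_n,\ZZ)$ and $\Pi=\Out(F_n)\times\ZZ/2$, and the second factor of $\Pi$ acts on $V$ as $-1$. For $n\ge4$ the coinvariants of $\Out(F_n)$ in $V$ and in $V\wedge V$ vanish, and Satoh \cite{Satoh} showed that $H_1(\Out(F_n);V)=\ZZ/(n-1)$. The spectral sequence of the split extension therefore gives
\[H_2(\Out(G_n))\cong H_2(\Pi)\oplus\big(\ZZ/(n-1)\otimes\ZZ/2\big).\]
The first summand is independent of $n$ for large $n$, as is $H_1(\Out(G_n))=H_1(\Pi)$. The second summand is non-trivial exactly when $n-e$ is even. So neither $H_2(\Out(G_n);\ZZ)$ nor $H_2(\Out(G_n);\FF_2)$ stabilises.
\end{exam}

\section{The stable homology}\label{sec:levi}
We shall split off the classes one at a time, beginning with those that are maximal for $\le$. The following groups occur at the intermediate stages.

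\begin{defn}
A subset $V$ of $X$ is a \emph{lower set} if $x\le y$ and $y\in V$ imply that $x\in V$. For a lower set $V$, let $\Aut_V(G)$ be the subgroup generated by the standard generators with multiplier in $V$, and let $\Out_V(G)$ be its image in $\Out(G)$.
\end{defn}

Thus $V$ is a lower set if and only if $X\bs V$ is a union of sets $\ad(x)$. We have $\Aut_X(G)=\Aut^*(G)$ and $\Aut_\emptyset(G)=1$.

\begin{lemma}\label{lem:lower}
Let $V$ be a lower set.
\begin{enumerate}[(i)]
\item If $y\in V$ and $w$ is a class outside $V$ then $w$ lies in $y^\perp$ or in one component of $\G\bs y^\perp$. Hence $\Aut_V(G)$ commutes with $\Aut(G(w))$.
\item $\Out_V(G)$ is the relative group of elements which preserve $X\bs y$, for all $y\notin V$, and act trivially on every class outside $V$.
\item $\Aut_V(G)\cap\Inn(G)=\{\gamma_g:g\in G(V)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise $w$ is a free class all of whose neighbours lie in $y^\perp$. Then $x\le y$ for $x\in w$, contrary to the definition of a lower set. For the same reason the inversions and transvections with multiplier in $V$ move only vertices of $V$. The second statement follows.

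(ii) By (i) and Lemma \ref{lem:gens}, $\Out_V(G)$ lies in the given relative group. A standard generator of the latter with multiplier $y\notin V$ acts trivially both on $X\bs y$ and on the class of $y$. By Lemma \ref{lem:gens} it is therefore inner. Now apply Theorem \ref{theorem:DW}(i).

(iii) For $y\in V$ the map $\gamma_y$ is a standard generator. Conversely, $\Aut_V(G)$ maps $G(V)$ to itself and acts trivially on the quotient $G(X\bs V)$. If it contains $\gamma_g$ then $g$ normalises $G(V)$. So $g=g'g''$, where $g'\in G(V)$ and $g''\in G(X\bs V)$ centralises $G(V)$. Passing to the quotient shows that $g''$ also centralises $G(X\bs V)$. Hence $\gamma_g=\gamma_{g'}$.
\end{proof}

We also need the following vanishing theorem, in the notation of Lemma \ref{lem:poly}.

\begin{theorem}[Djament and Vespa \cite{DV}, Betley \cite{Betley}]\label{theorem:vanish}
Let $E$ be a reduced covariant polynomial functor on $\cC$, of degree at most $d$. Then $H_p(\Aut(P_n);E(P_n))=0$ for $n\ge2(p+d)+4$.
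\end{theorem}

The papers cited prove that the colimit over $n$ vanishes, for free and for free Abelian groups respectively. The range comes from \cite{RWW}. It is Theorem \ref{theorem:twisted} with $Z=1$ and $k=0$, since $E$ defines a coefficient system of degree at most $d$.

\subsection{Splitting off a maximal class}
\begin{prop}\label{prop:step}
Let $V$ be a lower set and let $v\subseteq V$ be a class such that $V\bs v$ is also a lower set. If $|v|\ge2i+4$ then the maps
\begin{gather*}
\Aut_{V\bs v}(G)\times\Aut(G(v))\to\Aut_V(G),\\
\Out_{V\bs v}(G)\times\Aut(G(v))\to\Out_V(G)
\end{gather*}
induce isomorphisms on $H_i$.
\end{prop}
\begin{proof}
Let $\cC$ be the category of finitely generated free groups or free Abelian groups, according to the type of $v$.

We first construct a functor from $\cC$ to groups. For $P\in\cC$ let $G[P]$ be the graph product obtained from $G$ by replacing $G(v)$ with $P$. Let $S[P]$ be $G(\Lambda)$ in the free case and $G(\Lambda)\times P$ in the Abelian case. Let $\hat K(P)$ be the set of pairs $(\phi;gS[P])$, where $\phi\in\Aut(G[P])$, such that
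\[\phi(S[P])=gS[P]g^{-1}\quad\text{and}\quad\phi(a)=gag^{-1}\text{ for all }a\in P.\]
This is a group under the product of Definition \ref{defn:framed}. A homomorphism $f:P\to P'$ extends, by the identity on $X\bs v$, to a homomorphism $f:G[P]\to G[P']$. Define
\[\phi'(u)=f\phi(u)\text{ for }u\in X\bs v,\qquad\phi'(a)=f(g)af(g)^{-1}\text{ for }a\in P'.\]
Since $f(S[P])\le S[P']$ and $S[P']$ centralises $P'$, this defines an endomorphism $\phi'$ of $G[P']$, and $\phi'f=f\phi$. The map $(\phi;gS[P])\mapsto(\phi';f(g)S[P'])$ respects products and the identity, so takes values in $\hat K(P')$. Thus $\hat K$ is a functor.

Let $K(P)$ be the subgroup of $\hat K(P)$ generated by the following elements, where $a$ runs over $P$.
\begin{enumerate}[(a)]
\item The standard generators with multiplier $y\in V\bs v$. By Lemma \ref{lem:lower}(i) each of these either fixes $v$ or conjugates all of $v$ by $y$, so it is defined on $G[P]$. We take $g=1$ or $g=y$ accordingly.
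\item The maps $u\mapsto ua$, where $u\notin v$ and $u\le x$ for $x\in v$, and the maps which conjugate one component of $\G\bs(\Lambda\cup v)$ by $a$. Here $g=1$.
\item The inner automorphisms $\gamma_a$, with $g=a$.
\end{enumerate}
The map induced by $f$ takes each generator to the corresponding generator, with $f(a)$ in place of $a$. So $K$ is a subfunctor of $\hat K$. For the second statement of the proposition we replace $K(P)$ by its image modulo the normal subgroup of all pairs $(\gamma_g;gS[P])$, which is again a functor. We treat the two cases together, writing $\cA_V$ for $\Aut_V(G[P])$ or $\Out_V(G[P])$.

Suppose that $P=P_n$, with $n\ge2$, so $G[P]=G_n$. By \eqref{eq:cent}, $\phi$ determines $gS[P]$, so $K(P)$ is a subgroup of $\cA_V$. The functorial action of $\Aut(P)$ on it is conjugation. The split injection $K(1)\to K(P)$ has image $\cA_{V\bs v}$. The group $\cA_V$ is generated by $K(P)$ and the image of $\Aut(P)$. By (b) and (c), $K(P)$ contains the image of $\Inn(P)$. Conversely, as $P$ is a retract of $G[P]$, an element of $\Aut(P)$ which agrees on $P$ with some $\gamma_g$ lies in $\Inn(P)$. It follows that $K(P)$ consists of all elements of $\cA_V$ that act trivially on $v$, and that there is an exact sequence
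\begin{equation}\label{eq:semi}
1\to\Inn(P)\to K(P)\rtimes\Aut(P)\to\cA_V\to1.
\end{equation}

By Lemma \ref{lem:lower}(ii) the image of $K(P_n)$ in $\Out(G_n)$ is a relative group. It acts trivially on $v$ and is normalised by the permutations of $v$. By Lemma \ref{lem:lower}(iii) the kernel of $K(P_n)\to\Out(G_n)$ is partially commutative on $O(n)$ vertices. So $H_q(K(P_n))$ is finitely generated, and $b_q(K(P_n))=O(n^q)$ over every field, by Proposition \ref{prop:growth}. Lemma \ref{lem:poly} now shows that $P\mapsto H_q(K(P))$ is polynomial of degree at most $q$.

Return to $P=G(v)$, of rank $n=|v|$. Put $\Pi=K(P)\rtimes\Aut(P)$ and $\bar P=H_1(P)$. The functor $H_q(K(-))$ is the direct sum of the constant functor $H_q(K(1))$ and a reduced functor. By Theorem \ref{theorem:vanish} the reduced summand contributes nothing to the spectral sequence of $\Pi$ in total degree at most $i$. The inclusion $K(1)\times\Aut(P)\to\Pi$ is therefore surjective on $H_i$. It is also injective on $H_i$, because it has a retraction. If $v$ is Abelian then $\Pi=\cA_V$ and the proof is complete.

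Let $v$ be free. For $j\ge1$ the functor $H_q(K(-))\otimes H_1(-)^{\otimes j}$ is reduced, of degree at most $q+j$. So Theorem \ref{theorem:vanish} gives
\begin{equation}\label{eq:tensor}
H_t(\Pi;\bar P^{\otimes j})=0\quad\text{for }j\ge1\text{ and }n\ge2(t+j)+4.
\end{equation}
The kernel in \eqref{eq:semi} is a free group with Abelianisation $\bar P$, so for $j\ge0$ there is an exact sequence
\[H_{t-1}(\cA_V;\bar P^{\otimes j+1})\to H_t(\Pi;\bar P^{\otimes j})\to H_t(\cA_V;\bar P^{\otimes j})\to H_{t-2}(\cA_V;\bar P^{\otimes j+1}).\]
Induction on $t$, using the last three terms, shows that \eqref{eq:tensor} also holds with $\cA_V$ in place of $\Pi$. Now take $j=0$ and $t=i$. Both outer terms vanish, so $H_i(\Pi)\to H_i(\cA_V)$ is an isomorphism, as required.
\end{proof}

\begin{theorem}\label{theorem:partial}
Let $V$ be a lower set, and suppose that every class outside $V$ has at least $2i+4$ vertices. Then the map
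\[\Aut_V(G)\times\prod_{v\subseteq X\bs V}\Aut(G(v))\to\Aut^*(G)\]
induces an isomorphism on $H_i(-;\ZZ)$. The same holds with $\Out_V(G)$ and $\Out^*(G)$ in place of $\Aut_V(G)$ and $\Aut^*(G)$.
\end{theorem}
\begin{proof}
We can pass from $X$ to $V$ by deleting one class at a time, so that each intermediate set is a lower set. At each step apply Proposition \ref{prop:step}, in degrees at most $i$, together with the K\"unneth formula.
\end{proof}

For instance, let $\G$ be arbitrary and let $v$ be a class with $\ad(v)=v$. Then we may take $V=X\bs v$, and $\Aut_V(G_n)\cong K(1)$ does not depend on $n$. So for such a class stability holds with integer coefficients, even when $v$ is free.

\subsection{The Levi subgroup}
\begin{theorem}\label{theorem:levi}
Suppose that every class of $\G$ has at least $2i+4$ vertices. Then each of the maps
\begin{gather*}
L(G)\to \Aut^*(G)\to \Out^*(G),\\
L(G)\rtimes\Aut^\G_\cmp(G)\to \Aut(G)\to \Out(G)
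\end{gather*}
induces an isomorphism on $H_i(-;\ZZ)$.
\end{theorem}
\begin{proof}
The first line is Theorem \ref{theorem:partial} with $V=\emptyset$. The second follows from the first, by \eqref{eq:DR} and Lemma \ref{lem:compare}.
\end{proof}

\begin{corol}\label{cor:galatius}
Suppose that every class of $\G$ is free and has at least $2i+4$ vertices. Then the inclusion of the finite group $\Aut(\G)$ in $\Aut(G(\G))$ induces an isomorphism on $H_i(-;\ZZ)$.
\end{corol}
\begin{proof}
We have $\Aut(\G)=\big(\prod_vS_v\big)\rtimes\Aut^\G_\cmp(G)$, where $S_v$ is the symmetric group on the class $v$ \cite[Section 3.1]{DR}. By \cite{Galatius} the inclusion $S_v\to\Aut(G(v))$ induces an isomorphism on $H_j$ whenever $|v|>2j+1$. The result follows from the K\"unneth formula, Lemma \ref{lem:compare} and Theorem \ref{theorem:levi}.
\end{proof}

\begin{corol}\label{cor:borel}
Suppose that every class of $\G$ has at least $2i+4$ vertices. Let $\Omega$ be the exterior algebra over $\QQ$ with one generator $\beta_{v,j}$, of degree $4j+1$, for each Abelian class $v$ and each $j\ge1$. Then, in degrees at most $i$, the rings $H^*(\Aut(G);\QQ)$ and $H^*(\Out(G);\QQ)$ are both isomorphic to the ring of invariants of $\Aut^\G_\cmp(G)$ in $\Omega$, where this group acts by permuting the classes.
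\end{corol}
\begin{proof}
In these degrees the rational cohomology of $\Aut(G(v))$ is stable. It is trivial if $v$ is free \cite{Galatius}, and is an exterior algebra on generators of degrees $5,9,13,\ldots$ if $v$ is Abelian \cite{Borel}. Now apply Theorem \ref{theorem:levi}.
\end{proof}

\begin{exam}
Let $G$ be the graph product of five copies of $\ZZ^n$ over a pentagon, with $n\ge32$. Then $\Aut^\G_\cmp(G)$ is dihedral of order $10$. In degrees $1$ to $14$ the non-zero Betti numbers of $\Aut(G)$ are $1$ in each of the degrees $5$, $9$ and $13$, and $3$ in degree $14$. If $\ZZ^n$ is replaced by $F_n$ then $\Aut(G)$ has, in the same degrees, the integral homology of the permutational wreath product of the symmetric group $S_n$ by this dihedral group.
\end{exam}

\begin{thebibliography}{99}
\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, Transfer maps for fibrations and duality, \emph{Compositio Math.} 33 (1976), 107--133.
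\bibitem{Betley} S. Betley, Homology of $\mathrm{Gl}(R)$ with coefficients in a functor of finite degree, \emph{J. Algebra} 150 (1992), 73--86.
\bibitem{Bjorner} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.
\bibitem{Borel} A. Borel, Stable real cohomology of arithmetic groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974), 235--272.
\bibitem{BCV} C. Bregman, R. Charney and K. Vogtmann, Outer space for RAAGs, \emph{Duke Math. J.} 172 (2023), 1033--1108.
\bibitem{Charney} R. Charney, On the problem of homology stability for congruence subgroups, \emph{Comm. Algebra} 12 (1984), 2081--2123.
\bibitem{CEF} T. Church, J.~S. Ellenberg and B. Farb, FI-modules and stability for representations of symmetric groups, \emph{Duke Math. J.} 164 (2015), 1833--1910.
\bibitem{CDG} G. Collinet, A. Djament and J. Griffin, Stabilit\'e homologique pour les groupes d'automorphismes des produits libres, \emph{Int. Math. Res. Not.} (2013), 4451--4476.
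\bibitem{CV} M. Culler and K. Vogtmann, Moduli of graphs and automorphisms of free groups, \emph{Invent. Math.} 84 (1986), 91--119.
\bibitem{DW} M.~B. Day and R.~D. Wade, Relative automorphism groups of right-angled Artin groups, \emph{J. Topol.} 12 (2019), 759--798.
\bibitem{DV} A. Djament and C. Vespa, Sur l'homologie des groupes d'automorphismes des groupes libres \`a coefficients polynomiaux, \emph{Comment. Math. Helv.} 90 (2015), 33--58.
\bibitem{DP} A. Dold and D. Puppe, Duality, trace, and transfer, in \emph{Proceedings of the International Conference on Geometric Topology (Warsaw, 1978)}, PWN, 1980, 81--102.
\bibitem{DR} A.~J. Duncan and V.~N. Remeslennikov, Automorphisms of partially commutative groups II: combinatorial subgroups, \emph{Internat. J. Algebra Comput.} 22 (2012), 1250074.
\bibitem{Galatius} S. Galatius, Stable homology of automorphism groups of free groups, \emph{Ann. of Math.} 173 (2011), 705--768.
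\bibitem{GW} G. Gandini and N. Wahl, Homological stability for automorphism groups of RAAGs, \emph{Algebr. Geom. Topol.} 16 (2016), 2421--2441.
\bibitem{Gilbert} N.~D. Gilbert, Presentations of the automorphism group of a free product, \emph{Proc. London Math. Soc.} 54 (1987), 115--140.
\bibitem{GL} V. Guirardel and G. Levitt, The outer space of a free product, \emph{Proc. London Math. Soc.} 94 (2007), 695--714.
\bibitem{Hatcher} A. Hatcher, Homological stability for automorphism groups of free groups, \emph{Comment. Math. Helv.} 70 (1995), 39--62.
\bibitem{HV} A. Hatcher and K. Vogtmann, Cerf theory for graphs, \emph{J. London Math. Soc.} 58 (1998), 633--655.
\bibitem{HW} A. Hatcher and N. Wahl, Stabilization for mapping class groups of 3-manifolds, \emph{Duke Math. J.} 155 (2010), 205--269.
\bibitem{vdK} W. van der Kallen, Homology stability for linear groups, \emph{Invent. Math.} 60 (1980), 269--295.
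\bibitem{Laurence} M.~R. Laurence, A generating set for the automorphism group of a graph group, \emph{J. London Math. Soc.} 52 (1995), 318--334.
\bibitem{QuillenChar} D. Quillen, Characteristic classes of representations, in \emph{Algebraic K-theory (Evanston, 1976)}, Lecture Notes in Math. 551, Springer, 1976, 189--216.
\bibitem{Quillen} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.
\bibitem{RWW} O. Randal-Williams and N. Wahl, Homological stability for automorphism groups, \emph{Adv. Math.} 318 (2017), 534--626.
\bibitem{Satoh} T. Satoh, Twisted first homology groups of the automorphism group of a free group, \emph{J. Pure Appl. Algebra} 204 (2006), 334--348.
\bibitem{Servatius} H. Servatius, Automorphisms of graph groups, \emph{J. Algebra} 126 (1989), 34--60.
\bibitem{Szymik} M. Szymik, Twisted homological stability for extensions and automorphism groups of free nilpotent groups, \emph{J. K-Theory} 14 (2014), 185--201.
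\end{thebibliography}
\end{document}
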